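# The Unification Type of Fusions of Modal Logics: Type Zero with One Parameter, and Often with None

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many common modal logics with a single modality have unitary or finitary unification. Much less is known about their fusions, which include the standard logics of knowledge and belief for several agents. Type zero has been shown for particular fusions, among them S5 ⊗ S5, provided that unification problems may contain parameters. We prove that every fusion with two non-degenerate components has type zero. No completeness assumption is made on the components, and one fixed formula with one variable and one parameter serves for all these logics. We also show that, in the presence of parameters, a weakly symmetric logic is unitary if it is weakly transitive, and of type zero otherwise. We then turn to unification without parameters. Here a different argument yields type zero for every logic that has a frame resembling the square grid, and thus for every logic between $\mathsf K_n$ and $\mathsf{S5}_n$ with $n\ge2$. Finally, we determine the parameter-free type of all fusions of extensions of S5. One of them is finitary, so the parameter in our first result cannot be dropped.

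## 1. Introduction

A unifier of a formula in a modal logic is a substitution that turns the formula into a theorem. The unification type of the logic tells us how many unifiers are needed to obtain all others by instantiation. Ghilardi [Ghi00] showed that finitely many suffice in K4, S4, and several other transitive logics, and used this to decide the admissibility of inference rules. In S5 and its extensions, a single unifier is enough [Dzi03]. A survey, including the connection with description logics, is given in [BG11].

Without transitivity, the picture changes. Jeřábek [Jeř15] proved that the basic logic K has type zero, i.e., some unifiable formula has no minimal complete set of unifiers. His proof uses the formulas $\Box^k\bot$, which are all equivalent to $\bot$ in serial logics. Balbiani and Gencer [BG17, Bal19, BG20] adapted the argument to logics such as KD, KT, and KTB by means of *parameters*, which are atoms that substitutions must leave unchanged. Unification without parameters is called *elementary*.

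The simplest way of combining modal logics is their fusion, in which the modalities do not interact. Dzik [Dzi07] conjectured that S5 ⊗ S5 is infinitary or of type zero, although both components are unitary. Using parameters, Balbiani, Gencer, and Rostamigiv [BGR21] established type zero for the fusion of any two consistent extensions of S5 other than the trivial logic. Their work leaves two problems open.

1. Does *every* non-trivial fusion have type zero?
2. What is the type of S5 ⊗ S5, and of the other multi-agent epistemic logics, for elementary unification?

We solve both problems. The answer to the first is positive as soon as one parameter is available (Theorem 4.3), and negative for elementary unification (Proposition 6.1). Regarding the second, all logics between $\mathsf K_n$ and $\mathsf{S5}_n$ with $n\ge 2$ have type zero even without parameters (Corollary 5.6).

Sections 2 and 3 fix the logics and the notions from unification theory that we use. Section 4 treats unification with parameters, and Section 5 treats elementary unification. Section 6 classifies the fusions of extensions of S5. Section 7 reviews the results and lists what remains open.

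## 2. Modal logics

Formulas are built from *atoms* with the Boolean connectives and boxes $\Box_1,\dots,\Box_n$, whose duals are written $\Diamond_i$. The atoms are divided into *variables* and *parameters*, and there are countably infinitely many of each. The *depth* of a formula is the maximal nesting of boxes in it. A *logic* is a consistent normal modal logic. In particular, it is closed under replacing arbitrary atoms by formulas. We use the abbreviations
$$\Box\psi:=\psi\wedge\Box_1\psi\wedge\dots\wedge\Box_n\psi\qquad\text{and}\qquad\Diamond\psi:=\neg\Box\neg\psi .$$

An *edge* $w\to v$ of a frame $(W,R_1,\dots,R_n)$ is a pair in $R_1\cup\dots\cup R_n$, or a pair with $w=v$. Let $\operatorname{dist}(w,v)\in\mathbb N\cup\{\infty\}$ be the length of a shortest directed path from $w$ to $v$. We say that $v$ is *within $d$ steps* of $w$ if $\operatorname{dist}(w,v)\le d$. The truth value at $w$ of a formula of depth at most $d$ depends only on the valuation within $d$ steps of $w$. We refer to this fact as *locality*.

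A *general frame* is a frame together with a Boolean algebra of *admissible* sets that is closed under the modal operations. Valuations on a general frame take admissible values. The formulas valid in a general frame form a logic, and every logic is the set of formulas true throughout its canonical model. See [BdRV01] for these facts.

### 2.1. Fusions

The *fusion* $L_1\otimes\dots\otimes L_n$ of monomodal logics is the least logic containing each $L_i$, written with the box $\Box_i$. We write $L_n$ for the $n$-fold fusion of a named logic $L$, as in $\mathsf K_n$ and $\mathsf{S5}_n$.

A component $L_i$ is *degenerate* if it contains $x\to\Box_ix$. It then also contains $\Box_ix\leftrightarrow x\vee\Box_i\bot$, so its modality contributes nothing but a constant. A fusion is *non-trivial* if at least two of its components are not degenerate.

We need two classical results. First, every monomodal logic is valid in a one-point frame, reflexive or irreflexive [Mak71]. Second, the extensions of S5 are the logics $\mathsf C_s$ for $s\in\{1,2,\dots,\infty\}$, where $\mathsf C_s$ is the logic of the equivalence relations whose classes have at most $s$ elements [Scr51]. Here $\mathsf C_\infty=\mathsf{S5}$, and only $\mathsf C_1$ is degenerate.

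### 2.2. Weakly transitive and weakly symmetric logics

A logic is

- *weakly transitive* if it contains $\Box^tx\to\Box^{t+1}x$ for some $t\geq 0$;
- *weakly symmetric* if it contains $x\to\Box\Diamond^cx$ for some $c\ge1$.

Both formulas are Sahlqvist formulas, so the canonical frame satisfies the corresponding conditions. In the first case, every finite distance is at most $t$. In the second case, $\operatorname{dist}(v,w)\le c$ holds for every edge $w\to v$. All extensions of $\mathsf{S5}_n$ or of KB, and all tense logics, are weakly symmetric.

## 3. Unification and unification types

From now on, substitutions replace variables only. A substitution $\sigma$ is an *$L$-unifier* of $\varphi$ if $\sigma(\varphi)\in L$. For unifiers $\sigma,\tau$ of $\varphi$, we write $\sigma\le\tau$, and call $\tau$ an *instance* of $\sigma$, if there is a substitution $\theta$ such that
$$\theta(\sigma(x))\leftrightarrow\tau(x)\in L\quad\text{for all variables $x$ of $\varphi$.}$$
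A set of unifiers is *complete* if every unifier is an instance of one of its elements. It is *minimal complete* if, in addition, its elements are pairwise incomparable.

**Definition 3.1.** A unifiable formula is *unitary*, *finitary*, or *infinitary* if it has a minimal complete set of unifiers with one element, finitely many but more than one, or infinitely many elements, respectively. It has *type zero* if it has no such set. The type of a logic is the last type in this list that one of its formulas has.

For the *elementary* type, neither formulas nor substitutions may contain parameters.

A unifier $\mu$ is *minimal* if every unifier $\nu\le\mu$ satisfies $\mu\le\nu$. All our proofs of type zero use the following standard observation.

**Lemma 3.2.** *If $\varphi$ has a unifier that is not an instance of any minimal unifier, then $\varphi$ has type zero.*

*Proof.* It suffices to show that every element $\mu$ of a minimal complete set is minimal. Let $\nu\le\mu$. The set contains some $\mu'\le\nu$. Then $\mu'\le\mu$, hence $\mu'=\mu$, and thus $\mu\le\nu$. ∎

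Table 1 lists the types of some of the logics considered below.

| logic | elementary | with parameters |
|---|---|---|
| arbitrary non-trivial fusion | depends on the logic | zero |
| $\mathsf{KT}_n$, $\mathsf{S4}_n$, $\mathsf{KD45}_n$, $\mathsf{S5}_n$ ($n\ge2$) | zero | zero |
| $\mathsf C_2\otimes\mathsf C_3$, $\ \mathsf C_2\otimes\mathsf C_2\otimes\mathsf C_2$ | zero | zero |
| $\mathsf C_2\otimes\mathsf C_2$ | finitary | zero |
| minimal tense extensions of K, K4, S4 | zero | zero |
| weakly symmetric, not weakly transitive | depends on the logic | zero |
| weakly symmetric and weakly transitive | unitary | unitary |

*Table 1. Unification types with and without parameters.*

## 4. Unification with parameters

We first prove a criterion for type zero, and then apply it to two classes of logics. The formula in the criterion is a guarded form of Jeřábek's formula $x\to\Box_1 x$. The idea of defining a directed modality by parameters comes from the work of Balbiani and Gencer [Bal19, BG20].

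### 4.1. A criterion for type zero

Let $\Gamma$ be a finite set of triples $(\alpha,i,\beta)$, where $1\le i\le n$ and $\alpha,\beta$ are Boolean combinations of parameters. Let $\rho$ be a formula without variables, and put
$$\boxplus\psi:=\bigwedge_{(\alpha,i,\beta)\in\Gamma}\bigl(\alpha\to\Box_i(\beta\to\psi)\bigr).$$
Given a valuation, write $w\Rightarrow v$ if there is $(\alpha,i,\beta)\in\Gamma$ with $w\models\alpha$, $wR_iv$, and $v\models\beta$. Thus $\boxplus$ is the box of the relation $\Rightarrow$.

A point $w$ is *doomed* if a $\Rightarrow$-path, possibly empty, leads from $w$ to a point where $\rho$ is false. It is *safe* if it is not doomed and the $\Rightarrow$-paths starting in $w$ have bounded length.

**Proposition 4.1.** *Assume that for every $d$ there are a general frame for $L$, a point $w$, and valuations $V,V'$ such that*

- *$V$ and $V'$ agree within $d$ steps of $w$, and*
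- *$w$ is safe under $V$ and doomed under $V'$.*

*Then $x\to\rho\wedge\boxplus x$ has type zero in $L$.*

*Proof.* We identify a unifier with the formula $\xi$ that it assigns to $x$. Since $\bot$ is a unifier, by Lemma 3.2 it is enough to show that no unifier is minimal.

Let $\xi$ be a unifier of depth $d$, and take $w,V,V'$ for this $d$. Choose $k\ge1$ such that, under $V$, no $\Rightarrow$-path of length $k$ starts in $w$. For a variable $y$ that does not occur in $\xi$, let
$$\eta:=\boxplus^k\bot\wedge\bigwedge_{j<k}\boxplus^j(\rho\wedge y).$$
Since $\boxplus^k\bot$ implies both $\boxplus^{k+1}\bot$ and $\boxplus^k(\rho\wedge y)$, the formula $\eta$ is a unifier. Hence so is $\xi\vee\eta$. Replacing $y$ by $\bot$ shows that $\xi\vee\eta\le\xi$.

Suppose that $\xi$ is minimal. Then $\theta(\xi)\leftrightarrow\xi\vee\eta\in L$ for some $\theta$. We may assume that $y$ is true everywhere under $V$ and $V'$. Then $\eta$, and hence $\theta(\xi)$, is true at $w$ under $V$.

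Define a valuation $U$ by giving each variable $z$ the value that $\theta(z)$ has under $V$, and each parameter its value under $V$. Then $\xi$ is true at $w$ under $U$. Let $U'$ be like $U$, except that the parameters take their values from $V'$. By locality, $\xi$ is true at $w$ under $U'$ as well.

Since $\xi\to\rho\wedge\boxplus\xi\in L$, both $\xi$ and $\rho$ hold under $U'$ along every $\Rightarrow$-path from $w$. But $\Rightarrow$ and $\rho$ depend only on the parameters, so $w$ is doomed under $U'$. This is a contradiction. ∎

### 4.2. Non-trivial fusions

To apply the criterion, we need frames in which two modalities alternate along long paths without shortcuts. The components may have no useful Kripke frames, and so we build general frames.

**Lemma 4.2.** *Let $L=L_1\otimes\dots\otimes L_n$, where $L_1$ and $L_2$ are not degenerate. Put $i(j):=1$ for even $j$ and $i(j):=2$ for odd $j$. For every $N\ge1$ there are a general frame for $L$, a map $\ell:W\to\{0,\dots,N\}$ with admissible fibres, and non-empty sets $A_j\subseteq\ell^{-1}(j)$ for $0\le j\le N$ such that the following holds.*

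1. *If $wR_kv$ and $\ell(w)\ne\ell(v)$, then $\{\ell(w),\ell(v)\}=\{j,j+1\}$ for some $j$ with $i(j)=k$, and the endpoint of level $j+1$ belongs to $A_{j+1}$.*
2. *For $j<N$, every point of $A_j$ has an $R_{i(j)}$-successor in $A_{j+1}$.*

*Proof.* For $0\le j<N$, take a general frame for $L_{i(j)}$ that refutes $x\to\Box_{i(j)}x$, and call its set of points $F_j$. The complement of the refuting value of $x$ is an admissible set $P_j$ such that
$$E_j:=\Diamond_{i(j)}P_j\setminus P_j\neq\emptyset .$$
Consider the following subsets of $F_0\times\dots\times F_{N-1}$:
$$\begin{aligned}
C_j&:=P_0\times\dots\times P_{j-1}\times F_j\times E_{j+1}\times\dots\times E_{N-1}&&(0\le j<N),\\
A_j&:=P_0\times\dots\times P_{j-1}\times E_j\times E_{j+1}\times\dots\times E_{N-1}&&(0\le j\le N).
\end{aligned}$$
Let $W:=C_0\cup\dots\cup C_{N-1}$. Let $\ell(w)$ be the least $j$ with $w_j\notin P_j$, and $N$ if there is none. The points of $C_j$ have level $j$ or $j+1$, and those of level $j+1$ form the set $A_{j+1}$. In particular, the sets $C_j$ with indices of the same parity are pairwise disjoint.

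We define $R_k$ as follows. If $i(j)=k$, then two points of $C_j$ are $R_k$-related if they agree outside coordinate $j$ and their $j$th coordinates are related in $F_j$. A point that lies in no $C_j$ with $i(j)=k$ forms a one-point frame for $L_k$ on its own. Properties 1 and 2 follow from these definitions.

As admissible sets we take the subsets of $W$ that are finite unions of products $X_0\times\dots\times X_{N-1}$ of admissible sets. They form a Boolean algebra containing all $C_j$ and all fibres of $\ell$. If $i(j)=k$, then $\Diamond_k$ acts on a product contained in $C_j$ by replacing $X_j$ with $\Diamond_kX_j$. On the points outside these sets $C_j$, it acts as the identity or as the constant $\emptyset$. Hence the algebra is closed under $\Diamond_k$.

With respect to $R_k$, the frame is a disjoint union of copies of frames $F_j$ with $i(j)=k$ and of one-point frames for $L_k$. An admissible set meets each copy in an admissible set of that copy. Therefore every $L_k$ is valid, and so is $L$. ∎

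**Theorem 4.3.** *Every non-trivial fusion has type zero for unification with parameters. More precisely, if $L_1$ and $L_2$ are not degenerate and $p$ is a parameter, then the formula*
$$x\to(p\to\Diamond_2\neg p)\wedge\bigl(\neg p\to\Box_1(p\to x)\bigr)\wedge\bigl(p\to\Box_2(\neg p\to x)\bigr)$$
*has type zero in $L_1\otimes\dots\otimes L_n$.*

*Proof.* We apply Proposition 4.1 with $\Gamma=\{(\neg p,1,p),(p,2,\neg p)\}$ and $\rho=(p\to\Diamond_2\neg p)$. Given $d$, choose an odd number $N>d$, take the frame of Lemma 4.2, and let $w\in A_0$. For $m\in\{N-1,N\}$, let $V_m$ make $p$ true at $v$ iff $\min(\ell(v),m)$ is odd, and let it make all other atoms false.

The two valuations differ only on level $N$. By Property 1, this level is more than $d$ steps away from $w$.

Property 1 also shows that, under $V_m$, every $\Rightarrow$-step leads from a level $j<m$ into $A_{j+1}$. By Property 2, such a step exists from every point of $A_j$ with $j<m$. Thus the maximal $\Rightarrow$-paths from $w$ pass through $A_0,\dots,A_m$ and end there. Moreover, $\rho$ holds on $A_j$ for all $j<m$.

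For $m=N-1$, which is even, $p$ is false on $A_m$. Hence $\rho$ holds there too, and $w$ is safe. For $m=N$, the parameter $p$ is true on level $N$. Since $i(N-1)=1$, no $R_2$-edge leaves this level. Hence $\rho$ is false on $A_N$, and $w$ is doomed. ∎

### 4.3. Weakly symmetric logics

For weakly symmetric logics, the criterion yields a complete classification. Its positive half is the known argument for discriminator varieties [Bur92, Dzi03], which we include because it is short.

**Theorem 4.4.** *Let $L$ be weakly symmetric. If $L$ is weakly transitive, then it is unitary, with and without parameters. Otherwise, it has type zero for unification with parameters.*

*Proof.* We work in the canonical frame, with the definable sets as admissible sets. Let $c$ be as in the definition of weak symmetry.

Assume that $\Box^tx\to\Box^{t+1}x\in L$. Then $\Box^t\varphi$ holds at a point iff $\varphi$ holds throughout its connected component. Given a unifier $\sigma$ of $\varphi$, put
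$$\mu(x):=(\Box^t\varphi\wedge x)\vee(\neg\Box^t\varphi\wedge\sigma(x)).$$
This substitution acts as the identity on the components where $\varphi$ holds throughout, and as $\sigma$ on the others. Thus it is a unifier. Every unifier $\tau$ satisfies $\tau(\mu(x))\leftrightarrow\tau(x)\in L$, and so $\mu\le\tau$.

Now assume that $L$ is not weakly transitive. Take parameters $r$ and $p_a$ for $a\in\mathbb Z_{c+2}$. Let $\rho:=r$, and let $\Gamma$ consist of all triples $(p_{a+1},i,p_a)$.

Given $d$, some point $w$ satisfies $\Box^dx\wedge\neg\Box^{d+1}x$. Let $S$ be the set of points refuting $x$, and let $\delta(v)$ be the distance from $v$ to $S$. Then $\delta(w)=d+1$, and each set $\delta^{-1}(j)$ with $j\in\mathbb N$ is admissible. Make $p_a$ true at $v$ iff $\delta(v)\le d+1$ and $\delta(v)\equiv a \pmod{c+2}$.

Along an edge, a finite value of $\delta$ changes by a number in $\{-1,\dots,c\}$. Hence every $\Rightarrow$-step lowers $\delta$ by exactly one. Moreover, a shortest path from $w$ to $S$ is a $\Rightarrow$-path. So $w$ is safe if $r$ is true everywhere, and doomed if $r$ is false exactly on $S$. Since $S$ is more than $d$ steps away from $w$, Proposition 4.1 applies. ∎

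## 5. Elementary unification

The arguments above depend on the guards being parameters. If they are variables, then a unifier can change them wherever they cause a conflict. We therefore use a different obstruction. Our formula describes a colouring of the points by positions on a cycle. On a grid, such a colouring can be lifted to the integers. We will see that each unifier produces only lifts of bounded height, whereas more general unifiers produce higher ones.

Lifting from a circle to its universal cover was used by Marra and Spada [MS13] to prove type zero for Łukasiewicz logic. The detour in Lemma 5.3 is a familiar argument for cocycles on two-dimensional shifts; see [Sch95].

### 5.1. Grid-like frames

**Definition 5.1.** A Kripke frame $(W,R_1,\dots,R_n)$ is *grid-like with constant $c\ge1$* if every $R_i$ is serial and there are maps $g:\mathbb Z^2\to W$ and $h:W\to\mathbb Z^2$ with $h\circ g=\mathrm{id}$ such that

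- **(G1)** every edge $w\to v$ satisfies $\operatorname{dist}(v,w)\le c$ and $\|h(w)-h(v)\|_\infty\le c$;
- **(G2)** $\operatorname{dist}(g(z),g(z'))\le c$ whenever $z$ and $z'$ are horizontal or vertical neighbours in $\mathbb Z^2$.

**Example 5.2.** Call $(a,b)\in\mathbb Z^2$ even if $a+b$ is even. The *brick wall* is the graph on $\mathbb Z^2$ that joins each even vertex to its left, right, and upper neighbour. These three kinds of edges form three perfect matchings. Any two neighbours in $\mathbb Z^2$ are joined by a path of length at most three. The following frames are grid-like, where all relations not mentioned are the identity.

(a) The points are the pairs consisting of a vertex of the brick wall and an edge incident with it. They are $R_1$-related if they have the same vertex, and $R_2$-related if they have the same edge. The map $h$ returns the vertex, and $g$ selects any incident edge. Both relations are equivalence relations, with classes of size three and two, respectively.

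(b) The points are the vertices of the brick wall, and the classes of the equivalence relations $R_1,R_2,R_3$ are given by the three matchings. Here $g=h=\mathrm{id}$.

(c) The points are the elements of $\mathbb Z^2$. The relation $R_1$ is the partial order that puts each even point below its four neighbours, and $R_2$ is its converse. Again $g=h=\mathrm{id}$.

Until Theorem 5.5, we fix a grid-like frame $\mathfrak F$ with constant $c$ and a logic $L$ valid in $\mathfrak F$. Let $m:=4c+1$, and take variables $b$, $e$, and $x_a$ for $a\in\mathbb Z_m$. Let $\mathsf{one}$ be a Boolean formula saying that exactly one $x_a$ is true, and define
$$\begin{aligned}
\mathsf{jump}&:=\bigvee\{x_a\wedge\Diamond x_{a'}\mid a'-a\notin\{-1,0,1\}\},\\
\mathsf{exit}&:=b\wedge\Diamond\Box^c\neg b,\\
\varphi&:=\mathsf{one}\wedge(\Diamond e\to b)\wedge(\mathsf{jump}\to\Diamond^{c+1}\mathsf{exit}).
\end{aligned}$$
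In a model of $L$, a unifier $\mu$ of $\varphi$ determines a *colouring* $f$ with values in $\mathbb Z_m$, where $f(w)$ is the unique $a$ with $w\models\mu(x_a)$.

Intuitively, $\varphi$ says that the colour changes by at most one along an edge, except close to an edge that cannot be reversed in $c$ steps. This exception never applies in $\mathfrak F$. It is needed because $L$ may have other frames, which need not be symmetric in any sense.

### 5.2. The height of a unifier

Let $\mu$ be a unifier of $\varphi$, and let $f$ be its colouring under a valuation $V$ on $\mathfrak F$. By (G1), every substitution instance of $\mathsf{exit}$ is false everywhere in $\mathfrak F$. Hence $f$ changes by at most one along each edge.

By (G2), for neighbours $z,z'\in\mathbb Z^2$ the difference $f(g(z'))-f(g(z))$ has a unique representative in $\{-c,\dots,c\}$. Around a unit square, these representatives add up to a multiple of $m$ of absolute value at most $4c$, and thus to zero. Consequently, $f\circ g$ has a *lift* $\tilde f:\mathbb Z^2\to\mathbb Z$, that is, a function congruent to $f\circ g$ modulo $m$ whose values at neighbours differ by at most $c$. The lift is unique up to an additive constant.

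The *height* of $\mu$ is the supremum of $|\tilde f(z)-\tilde f(z')|$ over all valuations $V$ and all $z,z'\in\mathbb Z^2$.

**Lemma 5.3.** *Every unifier of $\varphi$ has finite height. If $\mu\le\nu$, then the height of $\nu$ is at most that of $\mu$.*

*Proof.* If $\mu\le\nu$, then every colouring of $\mathfrak F$ produced by $\nu$ is also produced by $\mu$, under another valuation. This proves the second claim.

For the first claim, let $d$ bound the depths of the formulas $\mu(x_a)$, and put $r:=cd$. Fix $V$, and let $z,z'$ lie in the same row of $\mathbb Z^2$, say row $t$. Let $V'$ agree with $V$ on the points that $h$ maps to rows at most $t+r$, and make all variables false on the other points. Let $f'$ be the colouring under $V'$.

By (G1) and locality, $f'\circ g$ and $f\circ g$ agree on row $t$. Therefore
$$\tilde f(z)-\tilde f(z')=\tilde f'(z)-\tilde f'(z').$$
If $u$ lies in row $t+2r+1$, then under $V'$ all variables are false within $d$ steps of $g(u)$. Since all relations are serial, this determines the truth value at $g(u)$ of every formula of depth at most $d$. Hence $f'\circ g$, and with it $\tilde f'$, is constant on that row.

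We can go from $z$ up to row $t+2r+1$, along this row, and down to $z'$. This gives $|\tilde f(z)-\tilde f(z')|\le2c(2r+1)$. The same bound holds for two points in one column. So the height of $\mu$ is at most $4c(2r+1)$. ∎

### 5.3. Raising the height

Let $\sigma_0$ map $x_0$, $b$, and $e$ to $\top$, and the other variables of $\varphi$ to $\bot$. This is a unifier, since $\sigma_0(\mathsf{jump})$ is equivalent to $\bot$.

**Lemma 5.4.** *For every unifier $\mu\le\sigma_0$ and every $K\ge1$, there is a unifier $\nu\le\mu$ of height at least $K$.*

*Proof.* Let $d$ bound the depths of the formulas that $\mu$ assigns to the variables of $\varphi$.

The one-point frame with all relations reflexive is a p-morphic image of $\mathfrak F$, and thus a frame for $L$. Since $\mu\le\sigma_0$, some valuation on this point makes $\mu(x_0)$, $\mu(b)$, and $\mu(e)$ true. Let $\gamma_0$ be the conjunction of literals that describes this valuation on the variables used by $\mu$. For a fresh variable $s$, put
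$$\gamma:=s\wedge\gamma_0\wedge\Diamond_1\top\wedge\dots\wedge\Diamond_n\top,\qquad T:=d+2,\qquad M:=T+(c+1)K.$$

Consider an arbitrary model of $L$, and let $f$ be the colouring of $\mu$. Let $\varepsilon(w)$ be the minimum of $M$ and the distance from $w$ to the set of points refuting $\gamma$. We will use two facts:
$$\varepsilon(v)\ge\varepsilon(w)-1\quad\text{for every edge }w\to v, \tag{1}$$
$$\text{if }\varepsilon(w)>d,\text{ then }f(w)=0\text{ and }w\models\mu(b)\wedge\mu(e). \tag{2}$$
The first is clear. For the second, note that $\gamma$ holds within $d$ steps of $w$. By induction on formulas, $w$ then agrees with the one-point model on all formulas of depth at most $d$ in the variables used by $\mu$.

*Definition of $\nu$.* Put
$$H(w):=\left\lfloor\frac{\max(0,\varepsilon(w)-T)}{c+1}\right\rfloor\in\{0,\dots,K\}.$$
Call an edge $w\to v$ *steep* if $\varepsilon(v)\ge\varepsilon(w)+c+1$. We choose $\nu$ such that the following holds in every model of $L$.

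- The formula $\nu(x_a)$ is true at $w$ iff $f(w)+H(w)\equiv a\pmod m$.
- The formula $\nu(e)$ is true at $w$ iff $w\models\mu(e)$ and $\varepsilon(w)<T-1$.
- If $\varepsilon(w)<T$, then $\nu(b)$ is true at $w$ iff $\mu(b)$ is.
- If $\varepsilon(w)\ge T$, then $\nu(b)$ is true at $w$ iff there is a steep edge $w\to v$ with $v\models\Box^c\neg\nu(b)$.

The last clause is a recursion on decreasing values of $\varepsilon$. Indeed, by (1), all points within $c$ steps of such a $v$ have a larger value than $w$.

To see that these conditions are expressible, note that for $0\le j\le M$ a Boolean combination $\lambda_j$ of the formulas $\Box^l\gamma$ defines the set where $\varepsilon=j$. This takes care of the first two clauses. For the other two, let $\nu(b):=\beta_0\vee\dots\vee\beta_M$, where $\beta_j:=\lambda_j\wedge\mu(b)$ for $j<T$, and
$$\beta_j:=\lambda_j\wedge\Diamond\Bigl(\bigvee_{l\ge j+c+1}\lambda_l\ \wedge\ \Box^c\neg\bigvee_{l>j}\beta_l\Bigr)\qquad\text{for } j=M,M-1,\dots,T.$$
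The last clause implies:
$$\text{if }\varepsilon(u)\ge T\text{ and }u\models\nu(b),\text{ then }u\models\nu(\mathsf{exit}). \tag{3}$$

*The substitution $\nu$ is a unifier.* We check that $\nu(\varphi)$ holds at every point $w$. This is clear for $\nu(\mathsf{one})$.

If $w\to v$ and $v\models\nu(e)$, then $v\models\mu(e)$, and $\varepsilon(w)<T$ by (1). Since $\mu$ is a unifier, $w\models\mu(b)$, and therefore $w\models\nu(b)$. This proves the second conjunct.

For the third conjunct, let $w\to v$ be an edge along which $f+H$ changes by an amount outside $\{-1,0,1\}$ modulo $m$. We must find a point within $c+1$ steps of $w$ that satisfies $\nu(\mathsf{exit})$. There are two cases.

- *Assume $H(w)=H(v)$.* Then $w\models\mu(\mathsf{jump})$. Hence there is an edge $w_0\to v_0$, with $w_0$ within $c+1$ steps of $w$, such that $w_0\models\mu(b)$ and $v_0\models\Box^c\neg\mu(b)$. By (2), all points within $c$ steps of $v_0$ have $\varepsilon\le d$. By (1), also $\varepsilon(w_0)\le d+1<T$. So $\nu(b)$ and $\mu(b)$ agree at all these points, and $w_0\models\nu(\mathsf{exit})$.

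- *Assume $H(w)\ne H(v)$.* Then one of $\varepsilon(w),\varepsilon(v)$ is at least $T+c+1$. Suppose that the edge is not steep. Then the two values differ by at most $c$, so both exceed $T$, and $H$ changes by exactly one. By (2), $f(w)=f(v)=0$. This contradicts the choice of the edge.

  Hence the edge is steep and $\varepsilon(v)\ge T+c+1$. By (1), all points within $c$ steps of $v$ have $\varepsilon\ge T$. If one of them satisfies $\nu(b)$, then we are done by (3). Otherwise $v\models\Box^c\neg\nu(b)$, and it suffices to show that $w\models\nu(b)$. If $\varepsilon(w)\ge T$, this holds by definition. If $\varepsilon(w)<T$, then we use that $v\models\mu(e)$ by (2). Thus $w\models\mu(b)$, and again $w\models\nu(b)$.

In particular, $\nu(\varphi)$ holds throughout the canonical model, and so $\nu(\varphi)\in L$.

*We have $\nu\le\mu$.* If $s$ is replaced by $\bot$, then $\varepsilon$ is zero everywhere, and $\nu$ coincides with $\mu$.

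*The height of $\nu$ is at least $K$.* On $\mathfrak F$, make $\gamma_0$ true everywhere, and make $s$ false exactly at $g(0,0)$. Since $s$ is not used by $\mu$, we have $f=0$ everywhere. By (G1), $\varepsilon$ changes by at most $c$ along an edge, so $H$ changes by at most one. By (G2), $H\circ g$ is therefore a lift of the colouring of $\nu$. It has value $0$ at $(0,0)$. By (G1), it has value $K$ at every $z$ with $\|z\|_\infty\ge cM$. ∎

**Theorem 5.5.** *Every logic that is valid in a grid-like frame has type zero for elementary unification.*

*Proof.* Let $\mu\le\sigma_0$ be a unifier of $\varphi$. By Lemma 5.3, we can choose $K$ greater than the height of $\mu$. The unifier $\nu\le\mu$ of Lemma 5.4 is then not an instance of $\mu$, again by Lemma 5.3. Hence $\mu$ is not minimal, and Lemma 3.2 applies to $\sigma_0$. ∎

Frames (a) and (c) of Example 5.2 yield the following.

**Corollary 5.6.** *For $n\ge2$, every logic between $\mathsf K_n$ and $\mathsf{S5}_n$ has type zero for elementary unification. This includes $\mathsf{S5}_n$, $\mathsf{KD45}_n$, and $\mathsf{S4}_n$. The same holds for $\mathsf{Grz}_n$ with $n\geq 2$, and for the minimal tense extensions of K, K4, S4, and Grz.*

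## 6. Fusions of extensions of S5

Theorem 5.5 does not apply to $\mathsf C_2\otimes\mathsf C_2$, whose frames are one-dimensional. We show that this logic does behave differently. The proof adapts a standard construction from symbolic dynamics, in which gaps are filled by passing through a fixed point; compare [Boy83, Maa95].

**Proposition 6.1.** *The logic $\mathsf C_2\otimes\mathsf C_2$ is finitary for elementary unification.*

*Proof.* Consider the frame on $\mathbb Z$ whose $R_1$-classes are the sets $\{2j,2j+1\}$ and whose $R_2$-classes are the sets $\{2j+1,2j+2\}$. In the canonical frame of $\mathsf C_2\otimes\mathsf C_2$, both relations are equivalence relations with classes of size at most two. Each connected component is therefore a p-morphic image of this frame. Hence $\mathsf C_2\otimes\mathsf C_2$ is the logic of the frame on $\mathbb Z$.

The automorphism group $G$ of the frame consists of the maps $z\mapsto z+2j$ and $z\mapsto2j+1-z$. It acts simply transitively on $\mathbb Z$.

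A valuation of a finite set $X$ of variables is a *configuration* $\mathbb Z\to2^X$. A map between configurations is *local* if it commutes with $G$ and, for some $q$, its output at each $z$ depends only on its input on $[z-q,z+q]$. The formula $\Box_i\psi\vee(\neg\psi\wedge\Diamond_i\psi)$ says that $\psi$ holds at the other point of the $R_i$-class. So formulas can read the input at any fixed offset, and substitutions correspond, up to equivalence, exactly to local maps. Under this correspondence, the instances of $\mu$ are the maps $\mu\circ\theta$ with $\theta$ local.

Let $\psi$ have depth $k$ and variables $X$. Call a configuration *valid* if it makes $\psi$ true everywhere. The unifiers of $\psi$ are the local maps with only valid outputs. A *window* is a pattern on an interval of length $l:=2k+1$. Validity can be checked window by window.

Let $a\in2^X$ be such that the constant configuration $a$ is valid. Call a window *$a$-extendable* if it is the restriction of a valid configuration that equals $a$ at all but finitely many positions. We claim that there is a unifier $\mu_a$ that fixes every configuration all of whose windows are $a$-extendable.

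For each $a$-extendable window and each of the two directions, choose such a valid configuration and retain its part on the half-line beyond the window in that direction. Call this part the *continuation*. The group $G$ acts freely on the pairs of a window and a direction, with finitely many orbits. Hence we can make the choices compatible with $G$, and there is an $N$ such that every continuation equals $a$ after its first $N$ positions. Put $q:=2N+3l$.

Given a configuration, call $z$ *sound* if all its windows inside $[z-q,z+q]$ are $a$-extendable. If two sound positions are at most $q$ apart, then all positions between them are sound. Enlarge every maximal interval of sound positions by $k$ at each finite end, and call the resulting intervals *blocks*. Each block has length at least $l$, and at least $2N+l$ positions separate any two blocks. The map $\mu_a$ is defined as follows.

- On the blocks, it keeps the input.
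- On the $N$ positions beyond each end of a block, it writes the continuation of the window at that end.
- Everywhere else, it writes $a$.

This map is local. Each window of its output lies inside a block, or inside an end window followed by its continuation, or is constantly $a$. So the output is valid. If all windows of the input are $a$-extendable, then $\mathbb Z$ is a single block and the input is unchanged. This proves the claim.

Now let $\tau$ be any unifier of $\psi$. It maps the input in which all variables are false to a valid constant configuration $a$. Every window of every output of $\tau$ is $a$-extendable, because we can make all variables false far away without changing that window. Thus $\tau=\mu_a\circ\tau$, and so $\mu_a\le\tau$. The finitely many unifiers $\mu_a$ therefore form a complete set.

It remains to exclude type unitary. The valid configurations of $x\to\Box x$ are the two constant ones. No unifier can produce both, since we could splice the two inputs far apart and obtain a non-constant output. Hence the unifiers $x\mapsto\top$ and $x\mapsto\bot$ are not instances of a common unifier. ∎

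**Theorem 6.2.** *For elementary unification, the fusion $\mathsf C_{s_1}\otimes\dots\otimes\mathsf C_{s_n}$ is*

- *unitary if at most one $s_i$ is greater than $1$;*
- *finitary if exactly two of the $s_i$ are greater than $1$, and both equal $2$;*
- *of type zero in all other cases.*

*Proof.* Components $\mathsf C_1$ can be ignored, since their box is the identity. In the first case, the logic is weakly symmetric and weakly transitive, and Theorem 4.4 applies. The second case is Proposition 6.1. In the remaining cases, we can renumber the components so that either $s_1\ge3$ and $s_2\ge2$, or $s_1,s_2,s_3\ge2$. The logic is then valid in frame (a) or frame (b) of Example 5.2, and Theorem 5.5 applies. ∎

## 7. Conclusion

### 7.1. Our results

With parameters, every non-trivial fusion has type zero, whatever the types of its components are (Theorem 4.3). For weakly symmetric logics, only the types unitary and zero occur, and weak transitivity decides between them (Theorem 4.4). Without parameters, a single grid-like frame forces type zero (Theorem 5.5). This settles the usual multi-agent logics of knowledge and belief, and leads to a complete classification of the fusions of extensions of S5 (Theorem 6.2).

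### 7.2. Discussion

The two proofs of type zero need different things from a logic. With a parameter, long paths suffice, because a unifier cannot alter the marking of a path. Without parameters, a path can be cut and its ends repaired, as in Proposition 6.1, and our proof uses a second dimension. The logic $\mathsf C_2\otimes\mathsf C_2$ shows that the difference is real: it is finitary, but a single parameter makes its type zero.

In Ghilardi's approach, a rule is tested for admissibility by applying a finite complete set of unifiers of its premise to its conclusion. By Corollary 5.6, such sets need not exist in $\mathsf{S5}_n$, $\mathsf{KD45}_n$, or $\mathsf{S4}_n$ for $n\ge2$, even for rules without parameters.

### 7.3. Future and related work

We have not classified the elementary types of all fusions. Theorem 5.5 needs serial relations and edges that can be reversed in boundedly many steps. It therefore says nothing about, for example, fusions with a component GL.

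It would also be interesting to know whether every logic that is not weakly transitive has type zero with parameters. Our proof of Theorem 4.4 uses weak symmetry to keep the guarded relation free of cycles, and we do not know whether this assumption can be removed.
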